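\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\eps{\varepsilon}

\begin{document}

\title[Entire solutions of viscous conservation laws]
{Entire solutions of viscous conservation laws with non-convex flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider bounded solutions of $u_t+f(u)_x=u_{xx}$ which are defined for all real $x$ and $t$. For the Burgers equation they are given by an explicit formula, and Gallay \& Scheel asked for their description in the case of other convex fluxes. We treat an arbitrary smooth flux, for which entire solutions need not even be monotone. We show that each of them is a locally uniform limit of mergers, that is, of entire solutions which split into finitely many shocks as $t\to-\infty$. More precisely, any $m$ cell averages of an entire solution are reproduced exactly by a merger of at most $m$ shocks. If $f''$ vanishes at most once, as for the cubic and Buckley--Leverett fluxes, we also determine all the mergers: each admissible sequence of $n$ shocks, sonic or not, carries exactly one $n$-parameter family of them.
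\end{abstract}

\maketitle

\section{Introduction}

This article deals with the viscous conservation law
\begin{equation}\label{eq}
u_t+f(u)_x=u_{xx},\quad x\in\R,
\end{equation}
where the flux is only assumed to satisfy $f\in C^\infty(\R)$. We fix an interval $I=[a,b]$ and denote by $\cE$ the set of \emph{entire solutions} with values in $I$, that is, of classical solutions $u:\R^2\to I$.

The set $\cE$ governs the large time behavior of \eqref{eq} for data which are merely bounded. Indeed, if a solution takes its values in $I$ and $t_l\to+\infty$, all limit points of $u(x_l+\cdot,t_l+\cdot)$ belong to $\cE$. By scaling, $\cE$ also contains all the patterns that vanishing viscosity approximations can display on the viscous scale. Our aim is to describe $\cE$ without any convexity assumption.

\subsection{Known results}
For $f(u)=u^2/2$, the Hopf--Cole transformation shows that $\cE$ consists of the functions
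\begin{equation}\label{burgers}
u(x,t)=\frac{\int z\,e^{-zx/2+z^2t/4}\,\mu(dz)}{\int e^{-zx/2+z^2t/4}\,\mu(dz)},
\end{equation}
where $\mu$ is a probability measure on $I$; see Karunathilake \cite{Ka} and Gallay and Scheel \cite{GS}. If the support of $\mu$ has $n+1$ points, \eqref{burgers} describes $n$ shocks which come from infinity and merge. Such solutions are clearly dense in $\cE$.

If $f''>0$, entire solutions are non-increasing in $x$ by Oleinik's inequality, and the non-constant ones approach a viscous shock as $t\to+\infty$ \cite{GS}. The problem of characterizing them for a non-quadratic flux is raised in \cite[Section~7]{GS}. Entire solutions with two incoming shocks were constructed by Serre \cite{Se}. For uniformly convex $f$, Bressan, Caravenna and Shen \cite{BCS} recently obtained such a solution, together with its uniqueness, and identified it as the viscous pattern of a shock interaction.

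For a non-convex flux, neither a linearizing transformation nor Oleinik's inequality is available. Increasing and decreasing shocks may alternate, and they may be sonic, with algebraic tails. We know of no earlier description of $\cE$ in this case.

\subsection{Main results}
A \emph{chain} is a finite sequence $p_0,\dots,p_n\in I$, $n\geq0$, in which consecutive states are distinct and satisfy Oleinik's entropy condition
\begin{equation}\label{oleinik}
(p_j-p_{j-1})\big(f(p)-\ell_j(p)\big)\geq0\quad\mbox{for $p$ strictly between $p_{j-1}$ and $p_j$}.
\end{equation}
Here $\ell_j$ is the affine function which agrees with $f$ at $p_{j-1}$ and $p_j$. Its slope $s_j$ is the speed of the $j$-th shock, and \eqref{oleinik} implies
\begin{equation}\label{lax}
f'(p_{j-1})\geq s_j\geq f'(p_j).
\end{equation}
As in \cite{BB,BD}, we associate with a solution its total flux and a plane curve,
$$
\Phi\equiv f(u)-u_x,\qquad \gamma\equiv(u,\Phi),
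$$
and we set $P_j\equiv(p_j,f(p_j))$. A point $\gamma$ of the segment $[P_{j-1},P_j]$ satisfies $u_x=f(u)-\ell_j(u)$, which is the equation of the $j$-th shock layer.

\begin{defin}\label{def:merger}
A solution $u\in\cE$ is a \emph{merger of $n$ shocks}, with chain $p_0,\dots,p_n$, if there are continuous curves $X_0(t)<\dots<X_n(t)$, defined near $t=-\infty$, such that as $t\to-\infty$:
\begin{itemize}
\item $\gamma(X_j(t),t)\to P_j$ for $0\leq j\leq n$;
\item the distance from $\gamma$ to $[P_{j-1},P_j]$ tends to $0$ uniformly on $[X_{j-1}(t),X_j(t)]$, for $1\leq j\leq n$;
\item $\gamma\to P_0$ uniformly for $x\leq X_0(t)$, and $\gamma\to P_n$ uniformly for $x\geq X_n(t)$.
\end{itemize}
\end{defin}

Suppose that the inequalities \eqref{oleinik} are strict. Then each shock has a profile $\phi_j$, given by $\phi_j'=(f-\ell_j)(\phi_j)$ and $\phi_j(0)=(p_{j-1}+p_j)/2$. In this case, Definition~\ref{def:merger} means that
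\begin{equation}\label{sum}
\lim_{t\to-\infty}\Big\|u(\cdot,t)-p_0-\sum_{j=1}^n\big(\phi_j(\cdot-\xi_j(t))-p_{j-1}\big)\Big\|_\infty=0
\end{equation}
for continuous functions $\xi_j$ with $\xi_{j+1}-\xi_j\to+\infty$; see Lemma~\ref{lem:sum}. These functions are determined up to $o(1)$, and we fix them by the condition $u(\xi_j(t),t)=\phi_j(0)$.

Our first theorem holds for every flux.

\begin{theorem}{\bf (Approximation by mergers)}\label{thm:main}
\begin{enumerate}
\item Let $u\in\cE$, $t_0\in\R$ and $x_0<\dots<x_m$. There is a merger $\widetilde u$ of at most $m$ shocks such that
$$
\int_{x_{j-1}}^{x_j}\widetilde u(x,t_0)\,dx=\int_{x_{j-1}}^{x_j}u(x,t_0)\,dx,\quad j=1,\dots,m.
$$
\item The set $\cE$ is the closure of the set of mergers in $C^\infty_{loc}(\R^2)$.
\end{enumerate}
\end{theorem}

It has the following consequence for the Cauchy problem.

\begin{theorem}{\bf (Large time behavior of bounded solutions)}\label{thm:asympt}\\
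For each $\eps>0$, there are $N$ and $T>1/\eps$, depending only on $f$, $I$ and $\eps$, with the following property. Let $u$ be the bounded solution of \eqref{eq} with a measurable initial datum $u_0:\R\to I$. For all $x_0\in\R$ and $t_0\geq T$, some merger $\widetilde u$ of at most $N$ shocks satisfies
$$
|u(x,t)-\widetilde u(x,t)|\leq\eps\quad\mbox{for}\quad|x-x_0|+|t-t_0|\leq1/\eps.
$$
\end{theorem}

\subsection{Classification of mergers}
We say that a chain is \emph{regular} if, for each $j$, inequality \eqref{oleinik} is strict and
\begin{equation}\label{regular}
f'(p_{j-1})>s_j,\qquad\mbox{and}\qquad f'(p_j)<s_j\ \mbox{ or }\ f''(p_j)\neq0.
\end{equation}
Thus the shocks may be sonic on their right. A \emph{potential} of $u$ is a function $w$ such that $w_x=u$ and $w_t=-\Phi$; it is unique up to a constant. The constant state $p_j$ has the potential $\pi_j(x,t)\equiv p_jx-f(p_j)t$. We also set $\xi_0(t)\equiv f'(p_0)t$.

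\begin{theorem}{\bf (Mergers with a regular chain)}\label{thm:class}\\
Let $p_0,\dots,p_n$ be a regular chain. If $w$ is a potential of a merger with this chain, the limits
$$
R_j\equiv\lim_{t\to-\infty}(w-\pi_j)(\xi_j(t),t),\quad j=0,\dots,n,
$$
exist in $\R$. The map $w\mapsto(R_0,\dots,R_n)$ is a bijection from the set of these potentials onto $\R^{n+1}$. Hence the mergers themselves are in one-to-one correspondence with the vectors $(R_j-R_0)_{1\leq j\leq n}\in\R^n$.
\end{theorem}

For the usual non-convex fluxes, there are no other chains.

\begin{theorem}{\bf (Fluxes with at most one inflection point)}\label{thm:one}\\
Assume that $f''$ vanishes at most once in $I$. Then, up to the symmetry $(x,f)\mapsto(-x,-f)$, every chain is regular, and $\cE$ is the closure of the union of the families from Theorem~\ref{thm:class}.
\end{theorem}

\begin{rem}
\begin{enumerate}
\item Theorem~\ref{thm:one} applies to the Buckley--Leverett flux $u^2/(u^2+(1-u)^2)$ on $[0,1]$, and to $f(u)=u^3$. For the latter, $f(p)-\ell_j(p)=(p-p_{j-1})(p-p_j)(p+p_{j-1}+p_j)$, so the chains are the sequences with $-1/2\leq p_j/p_{j-1}<1$. The choice $p_j=(-1/2)^j$ gives entire solutions made of $n$ sonic shocks, which change sign at least $n$ times for $t$ near $-\infty$.
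\item No rate of convergence is assumed in \eqref{sum}. The uniqueness in Theorem~\ref{thm:class} is unconditional in this sense.
\item If $f''$ has several zeros, irregular chains may occur. Theorems~\ref{thm:main} and~\ref{thm:asympt} cover this case, but we do not parametrize the mergers of such chains. We also do not claim a one-to-one parametrization of the whole of $\cE$.
\end{enumerate}
\end{rem}

\subsection{Ideas of the proof}
Theorem~\ref{thm:main} is a nonlinear counterpart of a classical fact from the theory of moments: a measure which is extremal under finitely many constraints has finite support (see \cite{KS}). We prescribe $m$ averages and maximize one more over $\cE$. Convexity of $\cE$ is not available, and two observations replace it. First, every bounded entire solution of the linearized equation generates a deformation inside $\cE$. At the maximizer, these solutions must therefore satisfy a linear relation. Second, such a relation limits the number of independent stochastic characteristics which can avoid each other forever. A maximal family of them provides the curves $X_j$.

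\subsection{Organization of the article}
Section~\ref{sec:prelim} introduces the equation for the potential and the stochastic characteristics. Deformations are constructed in Section~\ref{sec:deform}. Theorems~\ref{thm:main} and~\ref{thm:asympt} are proved in Section~\ref{sec:extremal}, and Theorems~\ref{thm:class} and~\ref{thm:one} in Section~\ref{sec:class}. Two elementary lemmata are postponed to the appendix.

\section{Potentials and stochastic characteristics}\label{sec:prelim}

\subsection{The equation for the potential}
We use the following standard facts from parabolic theory (see \cite{LSU}). Bounded solutions of the Cauchy problem for \eqref{eq} are unique and obey the strong maximum principle. One unit of time after the initial instant, each derivative of a solution is bounded in terms of $f$ and $\|u\|_\infty$. In particular, $\cE$ is compact in $C^\infty_{loc}(\R^2)$. Potentials solve
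\begin{equation}\label{hj}
\cN[w]\equiv w_t+f(w_x)-w_{xx}=0.
\end{equation}
The Cauchy problem for \eqref{hj} is well posed for Lipschitz data and preserves the bounds on $w_x$. The comparison principle holds for classical sub- and supersolutions with bounded $x$-derivative. Hence \eqref{hj} does not increase the uniform distance between two solutions.

For $u\in\cE$, we set
$$
L\equiv\partial_t+f'(u)\partial_x-\partial_x^2,
$$
and we denote by $\cH(u)$ the space of bounded solutions of $Lk=0$ on $\R^2$. Interior estimates give $\|k_x\|_\infty\leq C\|k\|_\infty$ on $\cH(u)$. Differentiating \eqref{hj} in $x$ and in $t$, we see that $u,\Phi\in\cH(u)$.

Let $M\equiv1+\max_{[a-1,b+1]}|f''|$ and let $w$ be a potential of $u$. By Taylor's formula,
\begin{equation}\label{taylor}
\big|\cN[w+h]-Lh\big|\leq\frac M2h_x^2\quad\mbox{whenever}\quad u+h_x\in[a-1,b+1].
\end{equation}

\subsection{Stochastic characteristics}
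A \emph{characteristic} of $u\in\cE$ issued from $(x_0,t_0)$ is a solution of
$$
X(t)=x_0-\int_t^{t_0}f'\big(u(X(\tau),\tau)\big)\,d\tau+\sqrt2\,B(t_0-t),\quad t\leq t_0,
$$
where $B$ is a standard Brownian motion. Such processes are a usual tool for the Burgers equation; see, e.g., \cite{ED}. The words \emph{martingale}, \emph{first time} and \emph{eventually} always refer to decreasing $t$. The drift is bounded and Lipschitz, so $X$ is a strong Markov process. By It\^o's formula, $k(X(t),t)$ is a martingale for $k\in\cH(u)$. It is a submartingale if $k$ is bounded and $Lk\leq0$.

\begin{lemma}\label{lem:limit}
For each characteristic, there is a random variable $U\in I$ such that, almost surely,
$$
\gamma(X(t),t)\to(U,f(U))\quad\mbox{and}\quad X(t)/t\to f'(U)\quad\mbox{as }t\to-\infty.
$$
\end{lemma}

\begin{proof}
Along $X$, the functions $u$ and $\Phi$ are bounded martingales, so they converge. Let $U$ be the limit of $u$. The quadratic variation $2\int u_x^2(X(t),t)\,dt$ is finite. Since $u_x=f(u)-\Phi$ has a limit along $X$, this limit is $0$. The last assertion follows from $B(\tau)/\tau\to0$.
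\end{proof}

\section{Deformation of entire solutions}\label{sec:deform}

Given $x_1<\dots<x_l$, we consider the evaluation map
\begin{equation}\label{eval}
\cH(u)\to\R^l,\qquad k\mapsto\big(k(x_1,0),\dots,k(x_l,0)\big).
\end{equation}

\begin{prop}\label{prop:deform}
Let $w$ be a potential of $u\in\cE$, and assume that \eqref{eval} is onto. For each sufficiently small $\eta\in\R^l$, there is a potential $\widetilde w$ of an element of $\cE$ such that $\widetilde w(x_j,0)=w(x_j,0)+\eta_j$ for all $j$.
\end{prop}

\begin{proof}
{\it Step 1: an estimate independent of the initial time.}
Let $k\in\cH(u)$ satisfy $\|k\|_\infty\leq1/(2M)$ and $\|k_x\|_\infty\leq1/2$. Put $h^\pm\equiv k\mp Mk^2$. Then
$$
Lh^\pm=\pm2Mk_x^2,\qquad|h^\pm_x|\leq2|k_x|\leq1.
$$
By \eqref{taylor}, $w+h^+$ is a supersolution and $w+h^-$ is a subsolution of \eqref{hj}. Let $w^T$ be the solution of \eqref{hj} which equals $w+k$ at time $-T<0$. Comparing it with $w+h^\pm\pm M\|k\|_\infty^2$, we obtain
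\begin{equation}\label{second}
|w^T-w-k|\leq M\|k\|_\infty^2\quad\mbox{on }\R\times[-T,+\infty).
\end{equation}

{\it Step 2: adjustment of the values.}
Choose $k_i\in\cH(u)$ with $k_i(x_j,0)=\delta_{ij}$. For $|\zeta|\leq\varrho$, with $\varrho$ small, apply Step~1 to $k=\sum\zeta_ik_i$ and set
$$
F_T(\zeta)\equiv\big((w^T-w)(x_j,0)\big)_{1\leq j\leq l}.
$$
This map is continuous. By \eqref{second}, we can fix $\varrho$ independently of $T$ so that $|F_T(\zeta)-\zeta|\leq\varrho/2$. If $|\eta|\leq\varrho/2$, the map $\zeta\mapsto\zeta-F_T(\zeta)+\eta$ sends the closed ball of radius $\varrho$ into itself. Brouwer's theorem gives $\zeta_T$ with $F_T(\zeta_T)=\eta$.

The corresponding solutions have $x$-derivatives in $[a-1,b+1]$ and stay within a fixed distance of $w$. Along a sequence $T\to+\infty$, they converge to a solution $\widetilde w$ of \eqref{hj} on $\R^2$. It takes the required values, and $\widetilde w-w$ is bounded.

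{\it Conclusion: the range of $\widetilde u\equiv\widetilde w_x$.}
Let $b'\equiv\sup\widetilde u$. Suitable translates of $\widetilde u$ converge to an entire solution which attains its supremum $b'$ at the origin. By the strong maximum principle, this limit equals $b'$ for $t\leq0$. On the other hand, the mean of $\widetilde u(\cdot,t)$ over any interval of length $\lambda$ is at most $b+2\|\widetilde w-w\|_\infty/\lambda$. Letting $\lambda\to+\infty$, we get $b'\leq b$. In the same way $\inf\widetilde u\geq a$, so that $\widetilde u\in\cE$.
\end{proof}

\section{Extremal solutions and approximation by mergers}\label{sec:extremal}

We now identify the solutions to which Proposition~\ref{prop:deform} does not apply.

\begin{prop}\label{prop:finite}
Let $u\in\cE$ and $l\geq2$. If \eqref{eval} is not onto for some $x_1<\dots<x_l$, then $u$ is a merger of at most $l-2$ shocks.
\end{prop}

Step~1 below is the classical duality between bounded space-time harmonic functions and convergence in total variation ({\it cf.} \cite{De}). Step~2 uses the exchange argument of Karlin and McGregor \cite{KM}.

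\begin{proof}
There is $(c_1,\dots,c_l)\neq0$ such that $\sum c_jk(x_j,0)=0$ for all $k\in\cH(u)$. Let $Y_1,\dots,Y_l$ be independent characteristics issued from the points $(x_j,0)$. Let $\nu_j^T$ be the law of $Y_j(-T)$, and put $\rho^T\equiv\sum c_j\nu_j^T$.

\medskip
{\it Step 1: the total variation $\|\rho^T\|$ tends to $0$ as $T\to+\infty$.}
Choose a continuous function $g_T$ with $|g_T|\leq1$ and $\int g_T\,d\rho^T\geq\|\rho^T\|/2$. Let $k_T$ be the bounded solution of $Lk_T=0$ with datum $g_T$ at time $-T$. Then
$$
\int g_T\,d\rho^T=\sum c_jk_T(x_j,0).
$$
By interior estimates, any sequence $T\to+\infty$ has a subsequence along which $k_T$ converges locally uniformly to an element of $\cH(u)$. Hence the right-hand side tends to $0$.

\medskip
{\it Step 2: two of the curves $Y_j$ meet almost surely.}
For finite signed measures on $\R$, set
$$
\mathcal A(\nu_1,\dots,\nu_l)\equiv\int\prod_{i<j}\operatorname{sign}(y_j-y_i)\,\nu_1(dy_1)\cdots\nu_l(dy_l).
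$$
This form is multilinear, alternating, and bounded by $\prod\|\nu_j\|$. Replacing $\nu_i^T$ by $\rho^T$ for an index $i$ with $c_i\neq0$, we find
$$
|\mathcal A(\nu_1^T,\dots,\nu_l^T)|\leq\|\rho^T\|/|c_i|\to0.
$$
On the event that two curves meet in $[-T,0]$, exchange them after the first meeting time. If several pairs meet at that time, take the first pair in lexicographic order. This involution preserves the joint law, by the strong Markov property, and it changes the sign of the product at time $-T$. On the complementary event, the product equals $1$. Therefore $\mathcal A(\nu_1^T,\dots,\nu_l^T)$ is the probability that no meeting occurs in $[-T,0]$, and the claim follows.

\medskip
{\it Step 3: arbitrary starting points.}
Let $W\equiv\{y\in\R^l:y_1<\dots<y_l\}$. For $y\in W$, let $Q(y,t)$ be the probability that independent characteristics issued from the points $(y_j,t)$ never meet. For $T>0$, Step~2 and the Markov property give
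$$
\mathbb E\big[Q(Y(-T),-T)\,;\ Y(t)\in W\mbox{ for }-T\leq t\leq0\big]=0.
$$
Brownian motion killed on leaving $W$ has a positive density in $W$. By Girsanov's theorem, so does $Y$. Hence $Q(\cdot,-T)=0$ a.e.\ in $W$.

Now take $l$ independent characteristics issued from any points of $\R^2$. For all large $T$, their joint law at time $-T$ is absolutely continuous. It follows that, almost surely, they are not eventually pairwise disjoint.

\medskip
{\it Step 4: a maximal family of characteristics.}
Let $n+1$ be the largest integer such that some $n+1$ independent characteristics $X_0,\dots,X_n$ are eventually pairwise disjoint with positive probability. Then $0\leq n\leq l-2$. For each $z\in\mathbb Q^2$, let $Y^z$ be a characteristic issued from $z$ and independent of them. By maximality, $X_0,\dots,X_n,Y^z$ are almost surely not eventually pairwise disjoint.

By Fubini's theorem and Lemma~\ref{lem:limit}, we can fix a realization of $X_0,\dots,X_n$ with the following properties, after relabeling:
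\begin{itemize}
\item $X_0(t)<\dots<X_n(t)$ for $t\leq-T_0$;
\item $\gamma(X_j(t),t)\to P_j=(p_j,f(p_j))$ for some $p_j\in I$;
\item for each $z\in\mathbb Q^2$, the curve $Y^z$ almost surely meets one of these curves.
\end{itemize}
From now on the curves $X_j$ are deterministic. Put
$$
\theta(t)\equiv\max_j\sup_{\tau\leq t}|\gamma(X_j(\tau),\tau)-P_j|,
$$
so that $\theta(t)\to0$ as $t\to-\infty$.

Let $z=(x,t)\in\mathbb Q^2$ satisfy $t<-T_0$ and $X_{j-1}(t)<x<X_j(t)$. The first curve met by $Y^z$ is $X_{j-1}$ or $X_j$. By optional stopping, $\gamma(z)$ is the expected value of $\gamma$ at the meeting point. Hence
$$
\operatorname{dist}\big(\gamma(z),[P_{j-1},P_j]\big)\leq\theta(t).
$$
Likewise, $|\gamma(z)-P_0|\leq\theta(t)$ if $x<X_0(t)$, and $|\gamma(z)-P_n|\leq\theta(t)$ if $x>X_n(t)$. By continuity, the three conditions of Definition~\ref{def:merger} hold. If $p_j=p_{j-1}$, they still hold after $X_j$ is deleted. We can thus assume that consecutive states are distinct.

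\medskip
{\it Conclusion: the entropy condition.}
Let $p$ lie strictly between $p_{j-1}$ and $p_j$. For $t$ near $-\infty$, consider the leftmost point of $[X_{j-1}(t),X_j(t)]$ at which $u=p$. At this point,
$$
(p_j-p_{j-1})u_x\geq0\quad\mbox{and}\quad u_x=f(p)-\Phi=f(p)-\ell_j(p)+o(1).
$$
This proves \eqref{oleinik}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (1), we may take $t_0=0$. Let $w$ be a potential of $u$. Consider the potentials $\widetilde w$ of elements of $\cE$ such that $\widetilde w(x_j,0)=w(x_j,0)$ for $0\leq j\leq m$. They form a non-empty compact subset of $C^\infty_{loc}(\R^2)$. Choose one which maximizes $\widetilde w(x_m+1,0)$, and set $\widetilde u\equiv\widetilde w_x$. By Proposition~\ref{prop:deform}, the evaluation map of $\cH(\widetilde u)$ at the $m+2$ points $x_0,\dots,x_m,x_m+1$ is not onto. By Proposition~\ref{prop:finite}, $\widetilde u$ is a merger of at most $m$ shocks. It has the required integrals.

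For (2), let $u\in\cE$ and $T>0$. Apply (1) with $t_0=-T$ and the grid of mesh $1/l$ on $[-l,l]$. Since $\cE$ is equi-Lipschitz, any limit point of the resulting mergers as $l\to+\infty$ equals $u$ at time $-T$. By uniqueness, it equals $u$ for all $t\geq-T$. Letting $T\to+\infty$, we see that $u$ lies in the closure of the set of mergers. The other inclusion holds because $\cE$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asympt}]
Use the uniform distance on $\{|x|+|t|\leq1/\eps\}$. By compactness and Theorem~\ref{thm:main}, $\cE$ is covered by finitely many open balls of radius $\eps$ centered at mergers. Let $N$ be the largest number of shocks of these mergers. If no $T$ were suitable, there would be solutions $u_l$ and points $(x_l,t_l)$, with $t_l\to+\infty$, such that $u_l(x_l+\cdot,t_l+\cdot)$ lies in none of these balls. But a subsequence converges to an element of $\cE$, which is a contradiction.
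\end{proof}

\section{Study of mergers with a regular chain}\label{sec:class}

In this section, $p_0,\dots,p_n$ is a regular chain. If $n=0$, the only merger is the constant $p_0$, by the maximum principle. Estimates are meant for $t\leq-T_0$ with $T_0$ large. The positive constants $c$, $C$ and $T_0$ may depend on the solution and change from line to line.

\subsection{Asymptotics as $t\to-\infty$}
Let $u$ be a merger with this chain. By Lemma~\ref{lem:sum}, it satisfies \eqref{sum} and $\xi_j(t)/t\to s_j$. Set $s_{n+1}\equiv-\infty$. By \eqref{regular}, we can choose
$$
\sigma_j\in\big(s_{j+1},f'(p_j)\big),\quad j=0,\dots,n.
$$
Then $\sigma_{j-1}>s_j\geq f'(p_j)>\sigma_j$. In particular, the states $p_j$ are distinct, and the sector
$$
D_j\equiv\{\sigma_{j-1}t\leq x\leq\sigma_jt\}
$$
contains the $j$-th shock and no other. We define
$$
e_j\equiv\Phi-\ell_j(u),\qquad d_j\equiv u-\phi_j(x-\xi_j(t)).
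$$
Note that $d_j\to0$ uniformly in $D_j$. By \eqref{regular}, we also have
\begin{equation}\label{tail}
|\phi_j(r)-p_j|\leq C/(1+r)\quad\mbox{for }r\geq0.
\end{equation}

\begin{lemma}\label{lem:est}
We have $|\gamma-P_0|\leq Ce^{-c|t|}$ for $x\leq\sigma_0t$, and $|\gamma-P_n|\leq C/|t|$ for $x\geq\sigma_nt$. In $D_j$,
\begin{equation}\label{est}
|e_j|\leq\frac{C}{|t|}|u-p_j|+Ce^{-c|t|},\qquad|d_j|\leq\frac C{|t|}.
\end{equation}
If $f'(p_j)<s_j$, then moreover $\int_{\xi_j(t)}^{\sigma_jt}|d_j|\,dx\leq C/|t|$.
\end{lemma}

\begin{proof}
The limit $(U,f(U))$ from Lemma~\ref{lem:limit} belongs to the polygonal line $P_0\cdots P_n$. Since \eqref{oleinik} is strict, $U$ is one of the states $p_j$. Let $K_j(x,t)$ be the probability that $U\in\{p_0,\dots,p_j\}$ for the characteristic issued from $(x,t)$, and let $K_{-1}\equiv0$. Then
\begin{equation}\label{repr}
\gamma=\sum_{i=0}^n(K_i-K_{i-1})P_i.
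\end{equation}

{\it Step 1: an exponential bound.}
We claim that
\begin{equation}\label{exp}
1-K_j\leq Ce^{-c|t|}\quad\mbox{for }x\leq\sigma_jt.
\end{equation}
This is trivial if $j=n$. Otherwise, take $\sigma'\in(s_{j+1},\sigma_j)$ and put $\lambda\equiv\sigma_j-\sigma'$. For $\sigma_jt\leq x\leq\sigma't$, the solution is close to $p_j$, so $f'(u)\geq\sigma_j$. Therefore the $C^{1,1}_{loc}$ function
$$
V\equiv e^{\lambda^2t}\cosh\big(\lambda(x-\sigma_jt)_+\big)
$$
satisfies $LV\geq0$ a.e.\ for $x\leq\sigma't$. Moreover, $V\geq1/2$ on the ray $x=\sigma't$. By optional stopping, a characteristic issued from $(x,t)$ with $x\leq\sigma_jt$ reaches this ray with probability at most $2e^{\lambda^2t}$. If $U\notin\{p_0,\dots,p_j\}$, it does reach it, because $f'(U)\leq s_{j+1}<\sigma'$. This proves \eqref{exp}. With $j=0$, we get the first assertion of the lemma.

\medskip
{\it Step 2: estimate of $e_j$.}
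We prove the remaining assertions together with
\begin{equation}\label{ind}
K_{j-1}\leq C/|t|\quad\mbox{for }x\geq\sigma_jt,
\end{equation}
by induction on $j$. For $j=0$, \eqref{ind} is trivial. Let $j\geq1$ and assume it for $j-1$.

On the ray $x=\sigma_{j-1}t$, we have $K_{j-1}\geq1/2$ by \eqref{exp}, and thus $K_{j-2}\leq CK_{j-1}/|t|$. A characteristic issued from $D_j$ with $U\in\{p_0,\dots,p_{j-2}\}$ must hit this ray. By the strong Markov property, the inequality $K_{j-2}\leq CK_{j-1}/|t|$ extends to $D_j$. With \eqref{repr} and \eqref{exp}, this gives in $D_j$
\begin{equation}\label{v}
\begin{split}
u-p_j&=\big(p_{j-1}-p_j+O(1/|t|)\big)K_{j-1}+O(e^{-c|t|}),\\
e_j&=O(K_{j-1}/|t|)+O(e^{-c|t|}).
\end{split}
\end{equation}
The first inequality in \eqref{est} follows.

\medskip
{\it Step 3: estimate of $d_j$.}
Assume $p_{j-1}>p_j$; the other case is symmetric. Fix $t$ and write
$$
r\equiv x-\xi_j(t),\quad v\equiv u-p_j,\quad\psi\equiv\phi_j-p_j>0,\quad g(v)\equiv(f-\ell_j)(p_j+v).
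$$
Then $v_r=g(v)-e_j$ and $\psi'=g(\psi)$. Hence $d_j=v-\psi$ vanishes at $r=0$ and solves
\begin{equation}\label{ode}
\partial_rd_j=Gd_j-e_j,\qquad G\equiv\int_0^1g'(\psi+\vartheta d_j)\,d\vartheta.
\end{equation}
Fix $r_0$ large. For $r\leq-r_0$ we have $G\geq c$, since $f'(p_{j-1})>s_j$. As $|e_j|\leq C/|t|$, integrating \eqref{ode} from $r=0$ yields $|d_j|\leq C/|t|$ for $r\leq r_0$.

Let $r\geq r_0$. If $f'(p_j)<s_j$, then $G\leq-c$ and $\psi$ decays exponentially. Using $|e_j|\leq C(\psi+|d_j|)/|t|+Ce^{-c|t|}$ in \eqref{ode}, we find
$$
|d_j|\leq Ce^{-cr}/|t|+Ce^{-c|t|}.
$$
This gives both the pointwise and the integral bound.

If $f'(p_j)=s_j$, then $g(v)=-\kappa v^2+O(v^3)$ with $\kappa>0$, and $\psi(r)\sim1/(\kappa r)$. In particular $\psi\geq c/|t|$ in $D_j$, whereas $v\geq-Ce^{-c|t|}$ by \eqref{v}. Thus $\psi+v\geq(\psi+|v|)/2$, and
$$
G=-\kappa(\psi+v)+O(\psi^2+v^2)\leq-c(\psi+|v|),\qquad|e_j|\leq C(\psi+|v|)/|t|.
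$$
By \eqref{ode}, $|d_j|$ decreases in $r$ wherever it exceeds $C/(c|t|)$. This completes the proof of \eqref{est}.

\medskip
{\it Conclusion.}
On the ray $x=\sigma_jt$, estimates \eqref{tail} and \eqref{est} give $|u-p_j|\leq C/|t|$. By \eqref{v}, $K_{j-1}\leq C/|t|$ there. As in Step~2, the strong Markov property extends this bound to $x\geq\sigma_jt$, which is \eqref{ind}. For $j=n$, \eqref{ind} and \eqref{repr} give the estimate of $\gamma-P_n$.
\end{proof}

Let $w$ be a potential of $u$, and put $R_j(t)\equiv(w-\pi_j)(\xi_j(t),t)$. With $\Psi_j(r)\equiv\int_0^r(\phi_j-p_j)$, we have for $j\geq1$
\begin{equation}\label{expansion}
(w-\pi_j)(x,t)=R_j(t)+\Psi_j(x-\xi_j(t))+\int_{\xi_j(t)}^xd_j(y,t)\,dy.
\end{equation}

\begin{lemma}\label{lem:R}
Each $R_j(t)$ has a finite limit $R_j$ as $t\to-\infty$. Moreover, $w-\pi_0\to R_0$ uniformly for $x\leq\sigma_0t$.
\end{lemma}

\begin{proof}
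For $x\leq\sigma_0t$, the space-time gradient of $w-\pi_0$ is $O(e^{-c|t|})$. Hence $w-\pi_0$ converges along the ray $x=\sigma_0t$. Any point to the left of this ray is joined to it, backward in time, by a segment of speed $\sigma_0-1$. Integration along this segment gives the uniform convergence.

Let $j\geq1$. We have $Le_j=0$ and $|e_j|\leq C/|t|$ in $D_j$. Interior estimates give $|\partial_xe_j|\leq C/|t|$ at $x=\xi_j(t)$, where $|u_x|\geq c$. Therefore
$$
\xi_j'(t)-s_j=\frac{\Phi_x}{u_x}-s_j=\frac{\partial_xe_j}{u_x}=O(1/|t|).
$$
For $-2T\leq t\leq-T$, consider the line $x(t)\equiv\xi_j(-T)+s_j(t+T)+\sqrt T$. On it, $x(t)-\xi_j(t)=\sqrt T+O(1)$, so $|u-p_j|\leq CT^{-1/2}$. By \eqref{est},
$$
\frac d{dt}(w-\pi_j)(x(t),t)=-e_j=O(T^{-3/2}).
$$
Along this line, the left-hand side of \eqref{expansion} thus varies by $O(T^{-1/2})$. So does the term $\Psi_j$, by \eqref{tail}, and the integral is $O(T^{-1/2})$. Hence the oscillation of $R_j(t)$ on $[-2T,-T]$ is $O(T^{-1/2})$, which is summable over dyadic $T$.
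\end{proof}

\subsection{Proof of the uniqueness in Theorem~\ref{thm:class}}
Let $w$ and $\widetilde w$ be potentials of two mergers with the same chain and the same limits $R_0,\dots,R_n$. Set $h\equiv\widetilde w-w$.

\medskip
{\it Step 1: $h$ is bounded for $t\leq-T_0$.}
By Lemma~\ref{lem:R}, $h\to0$ uniformly for $x\leq\sigma_0t$. Suppose that $h$ is bounded on the ray $x=\sigma_{j-1}t$. By \eqref{est}, the integral in \eqref{expansion} is bounded in $D_j$, so that
$$
h=\Psi_j(x-\widetilde\xi_j)-\Psi_j(x-\xi_j)+O(1)\quad\mbox{in }D_j.
$$
On the ray, both arguments are negative, and $|\Psi_j'|\geq|p_j-p_{j-1}|/2$ on $(-\infty,0]$. Hence $\widetilde\xi_j-\xi_j$ is bounded. Since $\Psi_j$ is Lipschitz, $h$ is bounded in $D_j$. By induction, it is bounded for $x\leq\sigma_nt$.

For $x\geq\sigma_nt$, we have $h_t+\alpha h_x=h_{xx}$ with
$$
\alpha\equiv\int_0^1f'(u+\vartheta h_x)\,d\vartheta\geq\sigma_n+c.
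$$
The characteristics defined with $\alpha$ in place of $f'(u)$ reach the ray $x=\sigma_nt$ in a time of finite expectation. As $h_x$ is bounded, optional stopping shows that $h$ is bounded in this region too.

\medskip
{\it Step 2: $h\to0$ along the characteristics of $u$.}
Let $X$ be one of them. If $U=p_0$, then eventually $X(t)<\sigma_0t$, and the claim is known. If $U=p_j$ with $j\geq1$, then $X$ eventually stays in $D_j$. Moreover $X-\xi_j\to+\infty$, because $u\to p_j$ along $X$. Since $\widetilde\xi_j-\xi_j$ is bounded,
$$
\Psi_j(X-\widetilde\xi_j)-\Psi_j(X-\xi_j)\to0.
$$
The integral in \eqref{expansion} tends to $0$ at $x=X(t)$, for both solutions. If $f'(p_j)<s_j$, this is the last assertion of Lemma~\ref{lem:est}. If $f'(p_j)=s_j$, it follows from \eqref{est} and $X-\xi_j=o(|t|)$. Thus $h(X(t),t)\to0$ almost surely.

\medskip
{\it Conclusion.}
We use the exponential change of unknown which is customary for quadratic nonlinearities ({\it cf.} \cite{Ko}). By \eqref{taylor}, $|Lh|\leq Mh_x^2/2$, so
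$$
Le^{\pm Mh}=Me^{\pm Mh}\big(\pm Lh-Mh_x^2\big)\leq0.
$$
Along characteristics, $e^{\pm Mh}$ are therefore bounded submartingales with limit $1$. Hence $e^{\pm Mh}\leq1$, that is, $h=0$ for $t\leq-T_0$. By uniqueness for the Cauchy problem, $h=0$ everywhere. \qed

\subsection{Proof of the existence in Theorem~\ref{thm:class}}
We argue by induction on $n$. For $n=0$, take $w=\pi_0+R_0$. Let $n\geq1$, and let $w^\flat$ be the potential with chain $p_0,\dots,p_{n-1}$ and limits $R_0,\dots,R_{n-1}$.

\medskip
{\it Step 1: reduction of the problem.}
Fix $\tau\in\R$. We replace every potential $w(x,t)$ by $(w-\pi_n-\tau)(x+s_nt,t)$. This transforms \eqref{hj} into the same equation with the flux $g(v)\equiv(f-\ell_n)(p_n+v)$, and $\cN$ now refers to $g$. Let $p\equiv p_{n-1}-p_n$. Changing the sign of the potentials if needed, we assume $p>0$. Then
$$
g(0)=g(p)=0,\qquad g'(p)>0,\qquad -g(v)\geq cv^2(p-v)\quad\mbox{on }[0,p].
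$$
Let $\psi'=g(\psi)$ with $\psi(0)=p/2$, and put $F(r)\equiv pr+\int_{-\infty}^r(\psi-p)$.

Denote by $y$ the transform of $w^\flat$, and fix $\sigma\in(0,g'(p))$. Lemma~\ref{lem:est}, applied to $w^\flat$, shows that
\begin{equation}\label{y}
|y_x-p|+|y_t|\leq C/|t|\quad\mbox{for }x\geq\sigma t.
\end{equation}
In particular, $y(\sigma t,t)\sim\sigma pt$. We use $r\equiv y/p$ as the argument of the new profile, and write $q\equiv r_x$. This choice accounts for the unbounded shift which a sonic tail of $w^\flat$ may produce.

\medskip
{\it Step 2: sub- and supersolutions.}
Consider the following functions of $r$:
$$
\omega\equiv\psi(p-\psi),\qquad\beta\equiv\sqrt\omega,\qquad\Theta\equiv g'(\psi)\beta'-\beta''=\frac{p^2}4\,\omega^{-3/2}g(\psi)^2.
$$
Since $c\omega^2\leq|g(\psi)|\leq C\omega$, we have
\begin{equation}\label{theta}
\Theta\geq c\,\omega^{5/2},\qquad(\beta')^2\leq C\Theta,\qquad|\beta'|+|\beta''|\leq C\beta.
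\end{equation}
Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,+\infty)$. For a constant $A>0$ to be chosen, set
$$
z\equiv y+\chi(x-\sigma t)\big(F(r)-pr+\delta\beta(r)\big)+A\delta.
$$
We denote this function by $z^\pm$ if $\delta=\pm|t|^{-1/4}$, and by $z^0$ if $\delta=0$. We claim that $\pm\cN[z^\pm]\geq0$ for $t\leq-T_0$. Note that $\delta'=\delta/(4|t|)$.

For $x\leq\sigma t$, we have $\cN[z]=A\delta'$. For $0\leq x-\sigma t\leq1$, we have $r\leq-c|t|$. Since $p-\psi$ decays exponentially at $-\infty$, we get $\cN[z]=A\delta'+O(e^{-c|t|})$ there. The claim holds in both regions.

For $x\geq\sigma t+1$, we have $z=F(r)+\delta\beta(r)+A\delta$ and $r_t-r_{xx}=-g(pq)/p$. Hence
$$
\cN[z]=(A+\beta)\delta'-(\psi+\delta\beta')\frac{g(pq)}p+g\big(q(\psi+\delta\beta')\big)-q^2\big(g(\psi)+\delta\beta''\big).
$$
For $\delta=0$, this reduces to $g(q\psi)-q^2g(\psi)-\psi g(pq)/p$. This smooth function of $(\psi,q)$ vanishes for $q=1$, for $\psi=0$ and for $\psi=p$. It is thus $O(\omega|q-1|)$, and $q-1=O(1/|t|)$ by \eqref{y}. Expanding in $\delta$ and using \eqref{theta}, we obtain
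$$
\cN[z]=A\delta'+\delta\Theta+O(\delta^2\Theta)+O(|\delta|/|t|)+O(\omega/|t|),
$$
with constants independent of $A$. Consequently,
$$
\pm\cN[z^\pm]\geq(A/4-C)|t|^{-5/4}+c|t|^{-1/4}\omega^{5/2}-C\omega|t|^{-1}.
$$
Fix $A\geq8C$. If $\omega\leq|t|^{-1/4}$, the first term dominates the last one. Otherwise, the second term is at least $c\omega|t|^{-5/8}$, and it dominates the last one for large $|t|$. The claim is proved.

\medskip
{\it Conclusion: passage to the limit.}
Let $w^T$ solve $\cN[w^T]=0$ with datum $z^0$ at time $-T<-T_0$. These solutions are equi-Lipschitz in $x$, and they lie between $z^-$ and $z^+$ up to time $-T_0$. Along a sequence $T\to+\infty$, they converge to a solution $w$ on $\R^2$ such that
$$
\|(w-z^0)(\cdot,t)\|_\infty\leq C|t|^{-1/4}.
$$
Both $w_{xx}$ and $z^0_{xx}$ are bounded, so $w_x-z^0_x\to0$ uniformly in $x$.

By \eqref{y}, $y(\cdot,t)$ has a unique zero $\xi(t)$ in $[\sigma t,+\infty)$, and $\xi'(t)\to0$. On this half-line, $r=(x-\xi(t))(1+O(1/|t|))$. It follows that
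$$
w_x-y_x-\big(\psi(x-\xi(t))-p\big)\to0\quad\mbox{uniformly in }x.
$$
In the original variables, this is \eqref{sum}. The solution takes its values in $I$ by the maximum principle, and it is a merger by Lemma~\ref{lem:sum}. Its shock positions differ by $o(1)$ from those of $w^\flat$ and from $s_nt+\xi(t)$. Its first $n$ limits are therefore $R_0,\dots,R_{n-1}$. The last one is $\tau\pm F(0)$, with the sign fixed in Step~1, and it equals $R_n$ for a suitable $\tau$. \qed

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Combine Theorems~\ref{thm:main} and~\ref{thm:class} with Lemma~\ref{lem:one} below.
\end{proof}

\appendix

\section{Technical lemmata}

\begin{lemma}\label{lem:sum}
Consider a chain for which the inequalities \eqref{oleinik} are strict. A solution $u\in\cE$ is a merger with this chain if and only if \eqref{sum} holds for continuous $\xi_j$ with $\xi_{j+1}-\xi_j\to+\infty$. One can then choose $\xi_j$ smooth, with $u(\xi_j(t),t)=\phi_j(0)$ and $\xi_j'(t)\to s_j$.
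\end{lemma}

\begin{proof}
The case $n=0$ is clear. Let $u$ be a merger, fix $j$, and assume for instance $p_{j-1}<p_j$. On $J(t)\equiv[X_{j-1}(t),X_j(t)]$, we have
$$
u_x=(f-\ell_j)(u)+o(1),\qquad p_{j-1}-o(1)\leq u\leq p_j+o(1).
$$
Given a small $\eps>0$, for $t$ near $-\infty$ we get $u_x>0$ wherever $u\in[p_{j-1}+\eps,p_j-\eps]$. So $u$ crosses this interval exactly once in $J(t)$. This defines $\xi_j(t)$, which is smooth by the implicit function theorem.

By Gronwall's lemma, $u-\phi_j(\cdot-\xi_j)\to0$ at the points of $J(t)$ within a bounded distance of $\xi_j$. Since $\phi_j$ does not take the values $p_{j-1}$ and $p_j$, the distances from $\xi_j$ to the ends of $J(t)$ tend to $+\infty$. The single crossing property then makes the convergence uniform on $J(t)$, and \eqref{sum} follows. All derivatives of $u$ are bounded, so \eqref{sum} also holds for the $x$-derivatives. At $x=\xi_j(t)$, we obtain
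$$
\xi_j'=f'(u)-\frac{u_{xx}}{u_x}\to f'(\phi_j(0))-\frac{\phi_j''(0)}{\phi_j'(0)}=s_j.
$$

Conversely, \eqref{sum} and its $x$-derivative imply the conditions of Definition~\ref{def:merger}. It suffices to take $X_0=\xi_1-|t|$, $X_n=\xi_n+|t|$, and $X_j=(\xi_j+\xi_{j+1})/2$ for $0<j<n$.
\end{proof}

\begin{lemma}\label{lem:one}
If $f''$ vanishes at most once in $I$, then every chain for $f$ is regular, or every chain for $-f$ is regular.
\end{lemma}

\begin{proof}
Replacing $f$ by $-f$ if needed, we may assume that $f'$ is either strictly monotone on $I$, or strictly decreasing and then strictly increasing. In both cases, the values of $f'$ inside a subinterval are strictly less than the larger of its values at the ends. The speed $s_j$ is the mean of $f'$ between $p_{j-1}$ and $p_j$. Hence \eqref{lax} gives $s_j<f'(p_{j-1})$.

If equality held in \eqref{oleinik} at some $p$, then $f'(p)=s_j$, and $(p,p_j)$ would be a chain with speed $s_j$. This contradicts the inequality just proved.

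Finally, suppose that $f'(p_j)=s_j$. Then $f'$ is not strictly monotone, and $p_j$ is not its minimum point. This point is the only zero of $f''$, so $f''(p_j)\neq0$.
\end{proof}

\end{document}
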